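\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hol}{hol}

\begin{document}

\title{Infinitely many closed geodesics on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact Riemannian orbifold of dimension at least two with finite fundamental group has infinitely many closed geodesics in each of three cases: its universal cover has isotropy groups of odd order; its universal cover has isolated singularities and nonzero second homotopy group; its dimension is four. No assumption is made on the metric. In particular, every metric on a weighted projective space has infinitely many closed geodesics. To deal with geodesics that are reflected at singular points we lift time reversal to a double cover of the loop space.
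\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category was devised in order to count closed geodesics. For orbifolds, and more generally for Lie groupoids, it was defined by Colman \cite{Co}, who showed that it bounds from below the number of critical points of a function on a compact orbifold. For the energy on the space of loops a count of critical points is not enough, because one geodesic has infinitely many iterates. The basic question is whether every compact Riemannian orbifold of dimension at least two has infinitely many closed geodesics with distinct images.

Guruprasad and Haefliger \cite{GH} constructed the orbifold of free loops. They found one closed geodesic when the orbifold is not developable or has finite fundamental group; see also \cite{LZ}. In dimension two the question was studied by Borzellino and Lorica \cite{BL} and answered by Lange \cite{La}, extending the theorem of Bangert and Franks \cite{Ba,Fr}. For manifolds with finite fundamental group it was answered in 2026, by OpenAI \cite{OAI} for spheres and by Chen, Deng and Zhang \cite{CDZ} and Wang \cite{Wa} in general. These theorems pass to finite quotients of manifolds, but they do not apply to a simply connected orbifold with singular points.

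Our aim is to treat such orbifolds. Closed geodesics are always nonconstant and are counted by their images.

\begin{theorem}\label{main}
Let $X$ be a compact connected Riemannian orbifold of dimension $n\ge2$ with finite orbifold fundamental group, and let $\tilde X$ be its universal cover. Then $X$ has infinitely many closed geodesics in each of the following cases:
\begin{enumerate}
\item the isotropy groups of $\tilde X$ have odd order;
\item the singular points of $\tilde X$ are isolated and $\pi_2(X)\neq0$;
\item $n=4$.
\end{enumerate}
\end{theorem}

It follows that every Riemannian metric on a toric orbifold, or on a complex or quaternionic weighted projective space, has infinitely many closed geodesics. We do not settle the question for all orbifolds with finite fundamental group. Two situations remain outside the theorem when $n\ne2,4$, both with isotropy of even order in $\tilde X$: non-isolated singularities, and isolated singularities with $\pi_2=0$.

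We follow the scheme of \cite{CDZ,Wa}, which comes from \cite{OAI}; a related use of the Smith inequality appears in \cite{CGG}. One first bounds the number of homology classes of a sublevel set that die in the whole loop space. One then compares each sublevel set with its $p$-th iterate, for a large prime $p$. The contradiction comes from the fact that, on a manifold, time reversal permutes the critical circles freely.

This fact is false for orbifolds. A geodesic that meets a point of even order may be reflected back along itself. Our main idea is to replace the loop space by a finite cover with the same cohomology, on which there is a symmetry that does permute the critical circles freely. When $H^2(\tilde X;\Q)\ne0$ we use the cover given by the square roots of the holonomy of a line bundle. For this we show that, if there are only finitely many closed geodesics, all local involutions act on the bundle by $-1$. That such covers do not change the homology is the vanishing phenomenon used by Albers, Frauenfelder and Oancea \cite{AFO}.

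We also need the bound on dying classes for orbifolds. For manifolds it is proved in \cite{OAI,CDZ,Wa} with chain level string topology, building on \cite{GoH,HR}. We give a short proof by a Mayer--Vietoris argument, which extracts the part of the Goresky--Hingston coproduct that is needed.

The paper is organized as follows. Section 2 recalls the loop space of an orbifold, bounds the local homology of iterates and introduces the covers. In section 3 we prove the filling estimates. Section 4 constructs the symmetries. In section 5 we show that such a symmetry is incompatible with a finite number of closed geodesics. Section 6 proves the theorem and gives the applications.

\section{Recollections on orbifolds and their loops}

\subsection{The loop space}
Orbifolds are compact, connected and effective. We write $|X|$ for the underlying space of $X$ and $BX$ for the classifying space of a groupoid presenting it. The homotopy and cohomology groups of $X$ are those of $BX$. A prime $p$ is \emph{large} if it lies outside a finite set depending only on $X$ and its metric. This set always contains $2$ and the primes dividing the orders of the isotropy groups. Unless otherwise stated, coefficients are in $\F=\F_p$ with $p$ large.

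The free $H^1$-loops in $X$ form a Hilbert orbifold on which the energy $E$ satisfies the Palais--Smale condition. Its classifying space is weakly equivalent to the free loop space $LBX$ \cite{GH}. Let $\Lambda$ be its underlying space, and put $\Lambda_a=\{\sqrt E<a\}$. Critical and regular values are those of $\sqrt E$. The circle $\T$ acts on $\Lambda$ by rotation, and $\gamma\mapsto\bar\gamma$ denotes time reversal.

The automorphism group of a loop embeds in an isotropy group of $X$. Hence $H^*(\Lambda)=H^*(LBX)$ over $\F$ and over $\Q$, and likewise in $\T$-equivariant cohomology. An extension of $C_p\subset\T$ by such an automorphism group splits, uniquely up to conjugacy. Therefore $p$-fold iteration is a homeomorphism
\begin{equation}\label{fix}
\Lambda_a\cong(\Lambda_{pa})^{C_p}.
\end{equation}

We write $\Omega\simeq\Omega BX$ for the space of loops based at a point of a chart, and $\Omega_a$ for its sublevel sets. The usual deformations of paths commute with the local groups. So sublevel sets have finite dimensional models made of broken geodesics, of dimension $O(a+1)$, and for $\Lambda_a$ these can be taken $C_p$-invariant. For ordinary homology we may also use piecewise smooth Moore paths filtered by length, as in the case of manifolds \cite{GoH}.

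\subsection{Local homology}
Until the end of section 5 we assume:
\begin{itemize}
\item[(H)] \emph{$X$ is simply connected, $n\ge4$, and $X$ has finitely many closed geodesics.}
\end{itemize}
Let $\ell_1,\dots,\ell_r$ be their least periods. The nonconstant critical points in $\Lambda$ form isolated $\T$-orbits, the \emph{critical circles}, at the levels $m\ell_i$. The next proposition adapts the arguments of Gromoll--Meyer and Grove--Tanaka \cite{GM2,GT}.

\begin{prop}\label{local}
There are constants $\alpha_1,\dots,\alpha_r\ge0$ and $C_0$, independent of $p$, such that:
\begin{enumerate}
\item Over the $i$-th geodesic there are at most $C_0$ critical circles at level $m\ell_i$. The local homology of each, over $\F$ or $\Q$, has dimension at most $C_0$ and lies in degrees $j$ with $|j-\alpha_im\ell_i|\le C_0$.
\item If some isotropy group contains $-\mathrm{id}$, then the Betti numbers of $\Omega$ over any field are bounded.
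\end{enumerate}
\end{prop}

\begin{proof}
Unroll one of the geodesics to a unit speed geodesic $c\colon\R\to X$. Its normal exponential map defines a Riemannian tube $U$ around the line $\R$. The arrows of the groupoid that carry some $\dot c(s)$ to some $\pm\dot c(s')$ define a group $K$ of isometries of $U$, acting properly and cocompactly on $\R$. It has a normal infinite cyclic subgroup $\langle z\rangle$ of finite index.

For an infinite subgroup $H\subset K$ let $\cP(H)$ be the manifold of $H$-equivariant paths $\R\to U$. We give it the energy and the $H^1$-metric averaged over a fundamental interval. Each critical circle over $c$ is given by an element $g\in K$ that translates $\R$ by $\pm m\ell_i$, and there are boundedly many such elements for each $m$. Near that circle, $\Lambda$ is the quotient of $\cP(\langle g\rangle)$ by the centralizer of $g$.

The index of $c$ in $\cP(H)$ differs by at most $2n$ from its index on a fundamental interval with fixed ends. The latter is additive under concatenation up to a bounded error. So both differ by a bounded amount from $\alpha_i$ times the length of the interval, for some $\alpha_i\ge0$. The nullity is at most $2n$.

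Choose $s>0$ such that $z^s$ fixes every Jacobi field that is fixed by some positive power of $z$, and put $H'=H\langle z^s\rangle$. The null space at $c$ in $\cP(H)$ consists of $H$-invariant Jacobi fields, so it is tangent to $\cP(H')$. The gradient of the energy is also tangent to $\cP(H')$. Indeed, at a path $\gamma$ it is a multiple of the unique bounded solution $\xi$ of $\xi-\nabla^2\xi=-\nabla\dot\gamma$, so it has all the symmetries of $\gamma$. By \cite[Lemma 7]{GM1} these two tangencies imply that $c$ has the same characteristic submanifold in $\cP(H)$ and in $\cP(H')$. Here, when $H$ consists of translations, we work in a slice to the action of $\R$.

There are only finitely many groups $H'$. By the shifting theorem \cite{GM1}, the integral local homology of $c$ is therefore one of finitely many finitely generated graded groups, shifted by the index. A neighborhood of a critical circle in $\Lambda$ fibers over the circle. The fiber is the quotient of the slice by a subgroup of an isotropy group. The Wang sequence now gives (1).

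For (2), base the loops at a point whose isotropy group contains $-\mathrm{id}$. A geodesic loop followed by its reverse is then a closed geodesic, so it runs along one of the $r$ geodesics. The two copies of $-\mathrm{id}$ at its ends generate a dihedral group $H\subset K$, and $\cP(H)$ is the space of paths with these ends fixed. So the estimates above apply, over any field. There are boundedly many geodesic loops with length in any unit interval. The Morse inequalities bound the Betti numbers in large degrees, and the remaining ones are finite because $BX$ is simply connected of finite type.
\end{proof}

\subsection{Global cohomology}
By proposition \ref{local} the rational Betti numbers of $LBX$ are bounded. By the theorem of Vigu\'e-Poirrier and Sullivan \cite{VS}, this forces
\[
H^*(X;\Q)=\Q[x]/(x^{h+1}),\qquad d=\deg x,\quad n=dh .
\]
The same description then holds over $\F$. Put $e=n-1$ if $d$ is odd, in which case $h=1$, and $e=n+d-2$ if $d$ is even. Thus $e$ is even. We call a degree $j$ \emph{principal} if $j\equiv d-1\pmod 2$.

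\begin{prop}\label{global}
\begin{enumerate}
\item In principal degrees $H^*_\T(\Lambda)\to H^*(\Lambda)$ is onto.
\item There is an infinite progression $\cJ$ of principal degrees, with difference $e$ and independent of $p$, such that $\dim H^j(\Lambda)=1$ for $j\in\cJ$. If $d>2$, then $H^{j-1}(\Lambda)=0$. If $d=2$, then $\dim H^{j-1}(\Lambda)=1$ and reversal acts on the two groups with opposite signs.
\end{enumerate}
\end{prop}

\begin{proof}
As an associative differential algebra, $C^*(BX)$ is quasi-isomorphic to one that vanishes above degree $n$, and hence to $\F[x]/(x^{h+1})$. By Jones's theorem \cite{Jo}, $H^*(\Lambda)$ and $H^*_\T(\Lambda)$ are the Hochschild and negative cyclic homology of this algebra. Both split according to the weight, which counts the factors $x$.

For $p\nmid 2(h+1)$ the Hochschild homology is well known; see \cite[\S5.4]{Lo}. Besides the unit it has one pair of classes in degrees
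\[
d-1+id+me\quad\text{and}\quad d+id+me
\]
for each $0\le i<h$ and $m\ge0$, and different pairs have different weights. In the spectral sequence converging to negative cyclic homology, the differentials preserve the weight and lower the Hochschild degree. So the unit and the lower class of each pair are permanent cycles. This proves (1).

If $d>2$ take $\cJ=\{d-1+me: m\ge1\}$; for odd $d$ we use here that $e\ge4$. If $d=2$, then $h\ge2$ and we take $\cJ=\{3+me: m\ge1\}$. The Betti numbers over $\F$ and $\Q$ agree, so there is no $p$-torsion and the signs can be computed over $\Q$. The Sullivan model of $LBX$ has generators $x,y,\bar x,\bar y$, and reversal changes the signs of $\bar x$ and $\bar y$. The class of degree $3+me$ is $x\bar x\bar y^m$. The class of degree $2+me$ is a combination of $x\bar y^m$ and $y\bar x\bar y^{m-1}$. Their signs are $(-1)^{m+1}$ and $(-1)^m$.
\end{proof}

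\subsection{Covers of the loop space}\label{covers}
Suppose that the singular points of $X$ are isolated. Let $\nu$ be a prime and $\chi\colon\pi_2(X)\to\Z/\nu$ a surjection. Let $\Lambda^\chi$ be the space of loops together with a capping disc, where two discs are identified if $\chi$ vanishes on their difference.

Automorphisms of loops act trivially on the classes of discs. Indeed, a nonconstant loop has no automorphisms. For a constant loop $g$ and an automorphism $g'$, the discs differ by the class of a torus in $B\langle g,g'\rangle$. This abelian group acts freely on a sphere, so it is cyclic and its $H_2$ vanishes. Hence $\Lambda^\chi\to\Lambda$ is a covering with deck group $\Z/\nu$.

Rotation and iteration extend to discs. The $m$-fold iteration multiplies the difference of two discs by $m$. So \eqref{fix} holds for $\Lambda^\chi$ when $p\ne\nu$, which we assume from now on. A nonconstant loop with stabilizer $C_m$ is an $m$-fold iterate, so one of its lifts, and hence each of them, is fixed by $C_m$. Thus every critical circle lifts to $\nu$ disjoint circles with the same local homology.

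\section{Filling}

In this section $Y$ is either $\Lambda$ or one of the covers $\Lambda^\chi$, and paths are filtered by length. A class in the homology of a sublevel set is \emph{transient} if it vanishes in the whole space.

\subsection{Systems}
A \emph{system} is a family of graded vector spaces $V(a)$, $a>0$, with compatible maps $V(a)\to V(b)$ for $a\le b$. It is \emph{negligible} if for some $C$ all the maps $V(a)\to V(a+C)$ vanish. The negligible systems form a Serre class. Let $\cQ$ be the quotient abelian category. A map of systems that raises the level by a bounded amount defines a morphism in $\cQ$.

Let $P$ be a space of loops with a marked point in a compact orbifold $Z$, and let $F$ be the fiber of $P\to Z$. In our examples the marked point can be dragged along a path of length $l$ at the cost of $2l$ in length. Triangulate $|Z|$ so that the open star of each simplex $\tau$ is $V_\tau/G_\tau$, with $V_\tau$ contractible in a chart. The Mayer--Vietoris spectral sequence
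\begin{equation}\label{mv}
E^1_{s,*}=\bigoplus_{\dim\tau=s}H_*(P_a|V_\tau)_{G_\tau}\ \Longrightarrow\ H_*(P_a)
\end{equation}
has finitely many columns, and there is a similar one for $(P,P_a)$. Dragging the marked point identifies $H_*(P_a|V_\tau)$ with $H_*(F_a)$ in $\cQ$. Homotopic paths give the same identification in $\cQ$. So if $Z$ is simply connected, then $G_\tau$ acts trivially and
\begin{equation}\label{e2}
E^2\cong H_*(|Z|)\otimes H_*(F_a)\quad\text{in }\cQ .
\end{equation}
By simplicial approximation this is natural for pullbacks along maps into $Z$.

\subsection{Division by the generator}
We first replace $X$ by a rational sphere $X'$ of odd dimension $e+1$.
\begin{itemize}
\item If $d$ is odd, let $X'=X$.
\item If $d=2$, let $X'$ be the circle bundle of a line bundle $L$ whose Chern class generates $H^2(X;\Z)\cong\Z$.
\item If $d\ge4$ is even, let $X'$ be the sphere bundle of an oriented vector bundle of rank $d$ whose Euler class is a nonzero multiple of $x$.
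\end{itemize}
The last bundle exists already on the finite complex $|X|$. Indeed, the Euler and Pontryagin classes map $BSO(d)$ to a product of Eilenberg--Mac Lane spaces, with a fiber whose homotopy groups are finite. The obstructions to lifting a skeleton of the Euler factor $K(\Z,d)$ are killed, one at a time, by multiplication by integers.

In all cases $X'$ is simply connected. By the Gysin sequence and the rational Hurewicz theorem there is a smooth orbifold map $S=S^{e+1}\to X'$ that induces an isomorphism in homology for all large $p$.

We define the length of a path in $X'$ to be that of its projection to $X$. Let $\Omega'$ be the space of loops in $X'$ based at a regular point $o$. Then $H_*(\Omega')=\F[\theta]$, where $\theta$ is represented by the adjoint $s\mapsto\theta_s$, $s\in S^e$, of the map $S\to X'$. Let $c_m$ be the infimum of the levels at which $\theta^m$ is represented. The sequence $c_m$ is subadditive, so $\mu=\lim c_m/m=\inf c_m/m$ exists.

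We have $\mu>0$. To see this, note that $H_*(\Omega')\to H_*(\Omega)$ is injective. For $d=2$ this holds because $\Omega\simeq S^1\times\Omega'$. For even $d\ge4$ it follows from the Wang sequence of $\Omega'\to\Omega\to S^{d-1}$, since $0<d-2<e$. On the other hand $H_j(\Omega_a)$ vanishes for $j$ above a constant multiple of $a+1$. Put $\alpha=e/\mu$.

\begin{lemma}\label{divide}
There are constants $C,C_1,C_2,\dots$ with the following property. For each transient $y\in H_j(\Omega'_a)$ and each $m\ge1$ there is a transient class
\[
y'\in H_{j-me}(\Omega'_{a+C-c_{m-1}})
\]
such that $y=\theta^my'$ at level $a+C_m$.
\end{lemma}

Here $\theta^m$ is represented by a fixed cycle of level less than $c_m+1$, and $\Omega'_b$ is empty for $b\le0$.

\begin{proof}
Let $P$ be the space of pairs $(\gamma_1,\gamma_2)$, where $\gamma_1$ runs from $o$ to some point of $X'$ and $\gamma_2$ runs from that point back to $o$. We filter $P$ by total length and mark the junction. The fiber $F$ is $\Omega'\times\Omega'$, filtered by total length. Sliding the junction along a loop shows that $y\times1-1\times y\in H_j(F_a)$ vanishes in $H_j(P_a)$.

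By \eqref{e2}, $H_*(P_a|S)\to H_*(P_a)$ is an isomorphism in $\cQ$. So this class also vanishes in $P|S$, after a bounded increase of the level. Cover $S$ by two hemispheres. The clutching map is
\[
S^e\times F\to F,\qquad (s,\gamma_1,\gamma_2)\mapsto(\gamma_1\theta_s,\ \bar\theta_s\gamma_2).
\]
By the Mayer--Vietoris sequence there is a class $z\in H_{j-e}(F_{a+C})$ such that, after another bounded increase of the level, the clutching map sends $[S^e]\times z$ to $y\times1-1\times y$. The constants do not depend on $a$, $j$ or $y$.

Write the image of $z$ in $H_*(\Omega')\otimes H_*(\Omega'_{a+C})$ as $\sum_i\theta^i\otimes z_i$. The class $[S^e]$ is primitive, reversal sends $\theta$ to $-\theta$, and $y$ vanishes in the first factor. So at a level $a+C'$ in the second factor we have
\[
-1\otimes y=\sum_i\bigl(\theta^{i+1}\otimes z_i-\theta^i\otimes\theta z_i\bigr).
\]
Thus $y=\theta z_0$ and $z_{i-1}=\theta z_i$ for $i\ge1$. It follows that $y=\theta^mz_{m-1}$ at a level $a+C_m$. Since $\theta$ is not a zero divisor in $H_*(\Omega')$, the classes $z_i$ are transient.

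It remains to lower the level of $z_i$. This class is the slant product of $z$ with the cohomology class dual to $\theta^i$, and the latter lifts to $H^*(\Omega',\Omega'_{c_i})$. Moreover
\[
F_{a+C}\subset(\Omega'_{c_i}\times\Omega')\cup(\Omega'\times\Omega'_{a+C-c_i}).
\]
By excision, $z_i$ comes from $H_*(\Omega'_{a+C-c_i})$. Let $y'$ be such a lift of $z_{m-1}$.
\end{proof}

\begin{prop}\label{fill}
Let $Z$ be $\Omega'$, $\Omega$ or $Y$. For each $\e>0$ and all sufficiently large $a$:
\begin{enumerate}
\item $H_j(Z_a)\to H_j(Z_{(1+\e)a})$ vanishes for $j\ge(1+\e)\alpha a$;
\item $H_j(Z,Z_a)\to H_j(Z,Z_{(1+\e)a})$ vanishes for $j\le(1-\e)\alpha a$.
\end{enumerate}
Moreover, for each fixed $j$ the system $H_j(Z,Z_a)$ is negligible.
\end{prop}

\begin{proof}
Consider first $\Omega'$. Fix $m$ with $s=c_{m-1}-C>0$ and put $t=c_1+C+1$, so that $c_m+1\le s+t$. We claim that a transient class $y$ of level $a$ vanishes at level $a+C_m+ta/s$. If $a\le s$ this holds because $y'=0$ in lemma \ref{divide}. Otherwise, by induction on $\lceil a/s\rceil$, the class $y'$ vanishes at level $a-s+C_m+t(a-s)/s$. Multiplying by $\theta^m$ adds at most $s+t$, which proves the claim.

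Since $t/s\to0$ as $m\to\infty$, transient classes of level $a$ vanish at level $a+o(a)$. The lemma with $m=1$, and induction on $j$, show also that those of a fixed degree $j$ vanish after a bounded increase of the level. Since $c_m/m\to e/\alpha$, all three assertions follow for $\Omega'$.

These properties of systems are preserved by subquotients, by finite extensions, and by bounded shifts of degree and level. If $d$ is even, $\Omega_a$ is weakly equivalent to the space of paths in $X'$ of length less than $a$ from $o$ to the fiber $S^{d-1}$ through $o$. Vertical paths have length zero, so this space fibers over $S^{d-1}$ with fiber $\Omega'_a$. The Wang sequence gives the assertions for $\Omega$. Then \eqref{mv} gives them for $\Lambda$.

For $Y=\Lambda^\chi$ we have $H_*(Y_a)=H_*(\Lambda_a)\oplus H_*(\Lambda_a;\mathcal L)$, where the local system $\mathcal L$ has fiber $\F[\Z/\nu]/\F$. Choose a circle in $\Omega$ on which $\chi$ is nonzero. The inclusion $\Omega_a\to\Omega_{a+C}$ factors, up to homotopy, through the concatenation $S^1\times\Omega_a\to\Omega_{a+C}$, and $H_*(S^1\times\Omega_a;\mathcal L)=0$. By \eqref{mv} the system $H_*(\Lambda_a;\mathcal L)$ is negligible, which completes the proof.
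\end{proof}

The last paragraph also shows that
\begin{equation}\label{same}
H^*(Y)=H^*(\Lambda),\qquad H^*_\T(Y)=H_\T^*(\Lambda).
\end{equation}

\subsection{Bounded estimates}
Hypothesis (H) turns the sublinear estimates into bounded ones.

\begin{prop}\label{bounded}
\begin{enumerate}
\item The dimension of the space of transient classes in $H_*(Y_a)$ is bounded independently of $a$.
\item The number $\alpha$ is one of the $\alpha_i$. There is a constant $D$, independent of $p$, such that for each $K$ and all sufficiently large $j$,
\[
H_j(Y_a)=0\ \text{ if }\ D\le j/\alpha-a\le K,\qquad
H_j(Y_a)\cong H_j(Y)\ \text{ if }\ D\le a-j/\alpha\le K .
\]
The isomorphism is induced by the inclusion.
\end{enumerate}
\end{prop}

\begin{proof}
Decompose the system $H_j(Y_a)$ into intervals. An interval begins at a critical level $b$ with local homology in degree $j$. If it is finite, it ends at a critical level $b'$ with local homology in degree $j+1$. By proposition \ref{local} there is a constant $D$, independent of $p$, such that for large $j$ each of these levels is at distance less than $D$ from $j/\alpha_i$, for some $\alpha_i>0$.

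Fix $\e>0$ and let $j$ be large. Suppose that $b'>(1+\e)b$, allowing $b'=\infty$. Proposition \ref{fill}(1), applied just above $b$, gives $j\le(1+\e)\alpha b$.

If $b'=\infty$, the interval defines a nonzero class in $H_j(Y,Y_a)$ for all $a<b$. Then proposition \ref{fill}(2) gives $j\ge(1-\e)\alpha b/(1+\e)$. If $b'$ is finite, the interval defines a nonzero class in $H_{j+1}(Y,Y_a)$ for $b<a<b'$, and we get $j+1\ge(1-\e)\alpha b'/(1+\e)$.

So as $j\to\infty$ we have $j/b\to\alpha$ for the infinite intervals and $b'/b\to1$ for the finite ones. Infinite intervals occur in arbitrarily large degrees, and the $\alpha_i$ are finite in number. Hence $\alpha$ is one of them, and for large $j$:
\begin{itemize}
\item each infinite interval begins at distance less than $D$ from $j/\alpha$;
\item each finite interval lies at distance less than $D$ from a single number $j/\alpha_i$.
\end{itemize}
This proves (2), since $|j/\alpha_i-j/\alpha|\to\infty$ when $\alpha_i\ne\alpha$.

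In the remaining degrees the finite intervals have bounded length, by the last assertion of proposition \ref{fill}. So all finite intervals have bounded length. Boundedly many begin in any unit range of levels, by proposition \ref{local}. This proves (1).
\end{proof}

\section{Symmetries of the loop space}

If $\rho$ acts on a finite dimensional $\F$-vector space $V$ and $\rho^\nu=1$, with $\nu\neq p$ prime, put
\[
\sigma(V)=\nu\dim V^\rho-\dim V .
\]
This integer is additive in exact sequences and vanishes on free $\F[\Z/\nu]$-modules. For $\nu=2$ it is the trace used in \cite{CDZ,Wa}.

\begin{definition}\label{sym}
Let $Y$ be $\Lambda$ or a cover $\Lambda^\chi$. A \emph{free symmetry} is a homeomorphism $\rho$ of $Y$ of prime order $\nu$, covering the identity or the reversal of $\Lambda$, such that:
\begin{enumerate}
\item $\rho$ maps no critical circle of $Y$ to itself;
\item $\sigma(H^j(Y))\ne\sigma(H^{j-1}(Y))$ for all $j\in\cJ$ and all large $p$.
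\end{enumerate}
\end{definition}

By \eqref{same} and proposition \ref{global}, condition (2) holds for every involution that covers reversal. It holds for a generator of the deck group when $d>2$.

\begin{example}
On the weighted projective plane $\mathbb{CP}(1,1,2)$, a geodesic loop at the singular point, followed by its reverse, is a closed geodesic. Its critical circle is preserved by reversal. Such loops exist for every metric, so reversal on $\Lambda$ is never a free symmetry.
\end{example}

We shall use the following consequence of Borel's theorem, which says that the cohomology of a connected loop space of finite type over a prime field is a tensor product of algebras with one generator \cite[Theorem 7.11]{MM}. Each generator of odd degree $q$ contributes a factor $1+t^q$ to the Poincar\'e series, and the complementary factor has nonnegative coefficients. Note also that if $\Pi(t)$ has bounded coefficients and $q$ is odd, then the partial alternating sums of the coefficients of $(1+t^q)\Pi(t)$ are bounded.

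\begin{lemma}\label{minus}
If the singular points of $X$ are isolated and $d=2$, then every involution in an isotropy group acts on the fiber of $L$ by $-1$.
\end{lemma}

\begin{proof}
Such an involution $g$ is $-\mathrm{id}$. By proposition \ref{local}(2) the mod $2$ Betti numbers $b_j$ of $\Omega'$ are bounded, since $\Omega\simeq S^1\times\Omega'$. By the universal coefficient theorem, $\sum_{j\le J}(-1)^jb_j$ differs by at most $b_J$ from the corresponding sum over $\Q$. The latter is unbounded, because $H_*(\Omega';\Q)=\Q[\theta]$ with $\theta$ of even degree $n$.

Therefore $H^*(\Omega';\F_2)$ has no generator of odd degree. It is concentrated in even degrees, so there is no $2$-torsion and $H^j(\Omega';\F_2)=0$ for $0<j<n$. Hence $H^n(X';\F_2)=0$.

By the Gysin sequence, $w_n(TX)$ is a multiple of $c_1(L)$ mod $2$. The restriction of $w_n(TX)$ to $B\langle g\rangle$ is nonzero, since $g=-\mathrm{id}$. So the restriction of $c_1(L)$ is nonzero as well.
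\end{proof}

\begin{prop}\label{exist}
A free symmetry exists if the isotropy groups of $X$ have odd order. It also exists if the singular points of $X$ are isolated and $\pi_2(X)\ne0$.
\end{prop}

\begin{proof}
Suppose that reversal preserves the critical circle of $\gamma$ in $\Lambda$, so that $\gamma(t)$ is isomorphic to $\gamma(t_0-t)$. Then an element of the isotropy group at $\gamma(t_0/2)$ reverses the velocity. Such an element has even order. So in the first case reversal on $\Lambda$ is a free symmetry.

Consider the second case. If $d>2$, choose any surjection $\chi$ of the finite group $\pi_2(X)$ onto a group of prime order. By subsection \ref{covers}, a generator of the deck group of $\Lambda^\chi$ is a free symmetry.

If $d=2$, let $\chi$ be $c_1(L)$ mod $2$, and choose a unitary connection on $L$. Half the integral of the curvature over a capping disc determines a square root of the holonomy. This identifies
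\[
\Lambda^\chi=\{(\gamma,\zeta)\in\Lambda\times U(1):\ \zeta^2=\hol(\gamma)\},
\]
with $\T$ acting on the first factor. Define the involution
\[
\rho(\gamma,\zeta)=(\bar\gamma,-\bar\zeta).
\]
Suppose that $\rho$ preserves the critical circle of $(\gamma,\zeta)$. Then $\zeta=-\bar\zeta$, so $\hol(\gamma)=-1$. Moreover reversal preserves the circle of $\gamma$.

In the notation of the proof of proposition \ref{local}, $\gamma$ is then given by a translation $g\in K$, and $K$ contains an element $g_0$ that reverses the line. Since the singular points are isolated, $K$ acts faithfully on the line. So $g_0$ and $g_0g$ are involutions, each with a fixed point. By lemma \ref{minus} both act by $-1$ on the parallel sections of $L$ along the line. Hence $g$ acts trivially and $\hol(\gamma)=1$. This contradiction shows that $\rho$ is a free symmetry.
\end{proof}

\section{Iteration}

The argument in this section is that of \cite[\S\S2--3]{CDZ}; see also \cite{Wa}. We give it in the form required for $Y$ and $\rho$.

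\subsection{Localization}
For $a$ regular or $a=\infty$ put $A_a=H^*_\T(Y_a)$ and $B_a=H^*(Y_a)$. For finite $a$, $B_a$ is finite dimensional, so $A_a$ is a finitely generated module over $H^*(B\T)=\F[u]$.

By the Leray--Hirsch theorem, $H^*_{C_p}=H^*_\T\oplus sH^*_\T$ on $\T$-spaces, where $s$ generates $H^1(BC_p)$. This has two consequences. If $C_p$ acts trivially on $Z$, then $H^*_\T(Z)\cong H^*(Z)[u]$ naturally. Also, by the localization theorem for $C_p$ on the finite dimensional models, restriction to the $C_p$-fixed set is an isomorphism after $u$ is inverted. With \eqref{fix} we get natural isomorphisms
\begin{equation}\label{loc}
A_{pa}[u^{-1}]\cong B_a[u,u^{-1}],
\end{equation}
and similarly for pairs of sublevel sets. Note that $a$ is regular whenever $pa$ is.

We use a superscript $+$ for the part in principal degrees and $-$ for the rest. Let $V_a$ be the image of $B^+_\infty\to B^+_a$, and put $T(a)=\dim B_a^+-\dim V_a$. Let $t^\pm(a)$ be the number of cyclic torsion summands of $A_a^\pm$.

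\begin{lemma}[{\cite[Proposition 2.2]{CDZ}}]\label{mono}
If $pa$ is regular, then $T(pa)\ge T(a)+t^-(pa)$.
\end{lemma}

\begin{proof}
The Gysin sequence and \eqref{loc} give
\[
\dim B^+_{pa}=\dim B^+_a+t^+(pa)+t^-(pa).
\]
Let $N$ be the image of $A^+_\infty\to A^+_{pa}$. By proposition \ref{global}(1) and \eqref{same}, $N/uN$ maps onto $V_{pa}$. Hence $\dim V_{pa}\le\rank N+t^+(pa)$. Restriction to the fixed set maps $N$ into $V_a[u]$, so $\rank N\le\dim V_a$ by \eqref{loc}. Subtracting gives the result.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{none}
Under hypothesis {\rm(H)} there is no free symmetry.
\end{prop}

\begin{proof}
Let $\rho$ be one. Put $\ell=\min\ell_i$, and let $\alpha_0$ be the least positive $\alpha_i$. Fix a large prime $p$ such that
\[
K:=\frac{p\ell}{r+1}>2D+\frac{e+2}{\alpha_0}.
\]
This is possible because the right hand side does not depend on $p$.

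By proposition \ref{bounded}(1) the integer $T(a)$ is bounded. It attains its maximum on an open interval $I$ of regular values. By lemma \ref{mono}, $A^-_a$ is torsion free for every regular $a\in p^kI$ and every $k\ge1$.

An open interval of length $p\ell$ contains at most one multiple of each $p\ell_i$. So for large $k$ there is an open interval $W\subset p^kI$ of length $K$ that contains no such multiple.

Let $j$ be a principal degree. We claim that $\sigma(A^j_a)-\sigma(A^{j-1}_a)$ is the same for all regular $a\in W$. Let $a<b$ be regular values in $W$ with one critical value between them, and put $M=H^*_\T(Y_b,Y_a)$. There is no critical value in $[a/p,b/p]$, so $M$ is a torsion module by localization. It is the direct sum of the contributions of the critical circles, which $\rho$ permutes freely. So $\sigma(M^i)=0$ for all $i$. Since $A_b^-$ is torsion free, the maps $M^{j\pm1}\to A_b^{j\pm1}$ vanish. We obtain the exact sequence
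\[
0\to A_b^{j-1}\to A_a^{j-1}\to M^j\to A_b^j\to A_a^j\to M^{j+1}\to0,
\]
which proves the claim.

We have $\rho^*u=\eta u$, where $\eta=-1$ if $\rho$ covers reversal and $\eta=1$ otherwise. For regular $a\in W$, multiplication by $u$ is injective on $A_a^-$. So the Gysin sequence gives
\[
0\to A_a^{j-3}\xrightarrow{u}A_a^{j-1}\to B_a^{j-1}\to A_a^{j-2}\xrightarrow{u}A_a^j\to B_a^j\to0 .
\]
This is equivariant once the action on $A_a^{j-3}$ and $A_a^{j-2}$ is multiplied by $\eta$. Therefore
\[
\sigma(B_a^j)-\sigma(B_a^{j-1})=\bigl(\sigma(A_a^j)-\sigma(A_a^{j-1})\bigr)-\eta\bigl(\sigma(A_a^{j-2})-\sigma(A_a^{j-3})\bigr),
\]
and the left hand side is also the same for all regular $a\in W$.

By the choice of $K$ there is $j\in\cJ$ such that $(j-1)/\alpha$ and $j/\alpha$ lie in $W$, at distance more than $D$ from its ends. For large $k$ this degree is so large that proposition \ref{bounded}(2) applies to $j$ and $j-1$. Near the lower end of $W$ the left hand side is then $0$. Near the upper end it is $\sigma(H^j(Y))-\sigma(H^{j-1}(Y))$. This contradicts condition (2) of definition \ref{sym}.
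\end{proof}

\section{Closed geodesics}

We no longer assume (H). Recall that the twisted sectors of $X$ are the components of its inertia orbifold other than $X$ itself \cite{Co}. Each of them, made effective, is a compact Riemannian orbifold. It is locally given by the fixed set of an isometry, so its geodesics are geodesics of $X$. Its unit tangent space maps to that of $X$ with finite fibers. Hence, \emph{if a twisted sector has infinitely many closed geodesics, then so does $X$}. The same is true of a finite cover of $X$.

\begin{proof}[Proof of theorem \ref{main}]
We may assume that $X$ is simply connected, and therefore orientable. Every compact Riemannian $2$-orbifold has infinitely many closed geodesics \cite{La}, which settles $n=2$.

Let $n=3$. In case (2) there are no singular points, since every rotation of $\R^3$ has an axis. In case (1) the isotropy groups are cyclic. Then $|X|$ is a simply connected closed $3$-manifold, and the singular set is a link whose components have orders $q_i$. Since $H_1(X;\Z)=\bigoplus\Z/q_i$ vanishes, the link is empty. So $X$ is a closed Riemannian $3$-manifold, and these have infinitely many closed geodesics \cite[Corollary 1.3]{OAI}.

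For $n\ge4$, cases (1) and (2) follow from propositions \ref{exist} and \ref{none}.

It remains to prove (3). Let $n=4$ and suppose that (H) holds. A nontrivial element of $SO(4)$ that fixes a nonzero vector fixes exactly a plane. So if the singular points were not isolated there would be a twisted sector of dimension two, contrary to \cite{La}. Thus there are $k$ isolated singular points, with groups $G_1,\dots,G_k$. By cases (1) and (2), $k\ge1$ and $\pi_2(X)=0$. In particular $X$ is a rational homology sphere.

Let $Z$ be the compact $4$-manifold obtained by removing small open balls around the singular points. The pair $(BX,Z)$ is $3$-connected, so $Z$ is $2$-connected. By duality $H_2(Z,\partial Z;\Z)=0$, and hence $H_1(\partial Z;\Z)=0$. Therefore each $S^3/G_i$ is the Poincar\'e sphere and each $G_i$ is binary icosahedral. By Rokhlin's theorem the Poincar\'e sphere does not bound a smooth spin $4$-manifold of signature zero. So $k\ge2$.

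The restriction $H^4(X;\F_3)\to\bigoplus H^4(BG_i;\F_3)=\F_3^k$ is onto, since $H^5(Z,\partial Z;\F_3)=0$. As $X$ is $2$-connected, $H^4(X;\F_3)$ injects into $H^3(\Omega;\F_3)$, and $H^1(\Omega;\F_3)=0$. So $H^*(\Omega;\F_3)$ has two generators of degree $3$. Its Poincar\'e series $\Pi(t)$ has bounded coefficients by proposition \ref{local}(2). By Borel's theorem, the partial alternating sums of the coefficients of $\Pi(t)/(1+t^3)$ are bounded.

On the other hand, $\pi_4(X)\to H_4(X;\Z)$ is onto by the Hurewicz theorem. So there are a map $S^3\to\Omega$ and a class $\xi\in H^3(\Omega;\Z)$ that takes the value $1$ on it. The multiplication $S^3\times\Omega\to\Omega$ defines a derivation $\iota$ of degree $-3$ on $H=H^*(\Omega;\Z_{(3)})$, with $\iota(\xi)=1$. We have $\xi^2=0$ and $y=\iota(\xi y)+\xi\iota(y)$ for all $y$. Hence $H=H'\oplus\xi H'$ for a graded submodule $H'\cong\xi H'$.

The rational Poincar\'e series of $\Omega$ is $(1+t^3)/(1-t^6)$. So the universal coefficient theorem gives
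\[
\frac{\Pi(t)}{1+t^3}=\frac1{1-t^6}+(1+t^{-1})\,\tau(t),
\]
where $\tau(t)$ counts the torsion summands of $H'$. The coefficients of $\tau$ are bounded, because those of $\Pi$ are. So the partial alternating sums of the right hand side are unbounded. This contradiction completes the proof.
\end{proof}

\begin{corollary}
Every Riemannian metric on a compact symplectic toric orbifold of positive dimension has infinitely many closed geodesics. In particular this holds for every complex weighted projective space of positive dimension.
\end{corollary}

\begin{proof}
By the description in \cite{LT}, such an orbifold $X$ has finite fundamental group, and its twisted sectors are toric orbifolds of smaller dimension. The symplectic class is nonzero on the universal cover, so $\pi_2(X)\ne0$. If the singular points are isolated, theorem \ref{main}(2) applies. Otherwise some twisted sector has positive dimension, and we conclude by induction on the dimension.
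\end{proof}

\begin{corollary}
Let $SU(2)$ act linearly on $S^{4m+3}$, $m\ge1$, with finite stabilizers. Then every Riemannian metric on the quaternionic weighted projective space $S^{4m+3}/SU(2)$ has infinitely many closed geodesics.
\end{corollary}

\begin{proof}
The maximal torus fixes no nonzero vector, so all weights of the representation are odd. The only involution of $SU(2)$ therefore acts as the antipodal map, and the stabilizers have odd order. The quotient is simply connected, so theorem \ref{main}(1) applies.
\end{proof}

\end{document}
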